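# Four-manifolds with shadow-complexity one: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koda, Martelli and Naoe proved that the closed oriented 4-manifolds of connected shadow complexity at most one are, up to blow-ups, those glued from twenty blocks along copies of $S^2\times S^1$. We give a short proof. A wave argument in genus two replaces the classification of exceptional Dehn fillings. Five moves on torus fibrations and one lemma on the Farey tessellation replace the calculus of shadow moves and the final case analysis. We use neither computer calculations nor the classification in complexity zero.

## 1. Introduction

Smooth closed four-manifolds have no classification, not even a conjectural one. A modest substitute is to order them by a complexity and describe the first levels completely. Costantino [Co] defined such a complexity from Turaev's shadows, Martelli [Ma] described level zero, and Koda, Martelli and Naoe [KMN] described level one.

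Their result, Theorem 2.1 below, is easy to state, but its proof is long. It studies the fillings of eleven hyperbolic manifolds, using SnapPy and [MPR]. It then sets up more than thirty moves on shadows and ends by examining about a hundred configurations. We know of no other proof. The one given here needs none of these three steps.

### 1.1. Outline

The boundary of a thickened shadow is $\#_h(S^2\times S^1)$, so every torus in it compresses. A torus lying over a curve of the shadow therefore determines a lens space in the 4-manifold. We cut along these lens spaces when they are $S^2\times S^1$, $S^3$ or $\mathbb{RP}^3$. In the last case we allow cone points, and regluing them produces the one exceptional block of the theorem.

We first remove the vertices of the shadow. Most of the eleven vertex pieces are handled by homology and standard facts on surgery. The two difficult ones are links on the pages of a genus one open book. Their surgeries have genus two Heegaard diagrams, and these have no wave unless some slope is short.

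What remains is fibred in tori over a polygon, with some singular fibres that we call nodes. A node may hide an arbitrarily complicated part of the manifold, and we need not look inside it until it can be removed. The slopes along the boundary of the polygon form a closed path, and an extremal vertex in the Farey tessellation shows where to simplify.

### 1.2. Earlier work

Several ideas come from [Ma, KMN], and we reprove what we use:

- the decomposition into pieces and the cuts along $S^3$ and $S^2\times S^1$;
- the simultaneous choice of compressing slopes;
- the rooted tree of Section 9;
- the constructions of Section 4;
- the use of Wu's theorem for the piece $X_9$.

Cutting a polygon along a diagonal is the method of Orlik and Raymond [OR], and is related to the plumbing lemma of [NW] used in [KMN]. Our nodes are modelled on circle actions as in [Fi]. Two of our moves extend the nodal trade and the blow-up of almost toric geometry [Sy]. Changing the tail of a node is a Hurwitz move. Such moves simplify genus one fibrations in [Mo, BK, BCK], which are the closest precedents for Section 7.

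Meier and Zupan [MZ] applied waves to 4-manifolds, and our criterion for excluding waves is their wave-busting pair. Links on the pages of a genus one open book were related to chain links by Baker [Ba].

## 2. Main results

Manifolds are smooth and oriented. We write $\Delta(s,t)$ for the distance between two slopes on a torus. A closed 3-manifold is *standard* if each component is some $\#_h(S^2\times S^1)$ with $h\ge0$.

### 2.1. Shadow complexity

A compact 2-dimensional polyhedron $X$ is *simple* if the link of each point is a circle, a theta graph, the complete graph $K_4$, or an arc. Points of the third kind are *vertices*, and those of the fourth form $\partial X$. Points of the second and third kinds form the *singular set*. Let $c^*(X)$ be the largest number of vertices in a component of the singular set.

A *shadow* of a closed 4-manifold $M$ is a locally flat simple polyhedron $X\subset M$ without boundary such that the complement of its regular neighbourhood $N(X)$ is a 1-handlebody. The minimum of $c^*(X)$ over all shadows is $c^*(M)$.

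### 2.2. Pieces and blocks

If $c^*(X)\le1$, then $X$ is cut by circles into discs, annuli, pairs of pants, Möbius strips, and neighbourhoods of components of the singular set. A singular circle has one of three neighbourhoods $Y_{111},Y_{12},Y_3$, according to the permutation of its three sheets.

By Turaev's construction [Tu], $N(X)$ is cut accordingly along solid tori into *pieces* $(N,L)$. Here $N$ is a 1-handlebody and the link $L\subset\partial N$ is the boundary of the corresponding part of $X$.

For a singular component with one vertex, $N$ is a ball with two 1-handles $a,b$. The link meets the boundary of the ball in the six edges of a planar $K_4$, and runs three times over each handle. A diffeomorphism of a sphere with three marked points is determined up to isotopy by its effect on the points and the orientation. So the piece is determined by the words that $L$ spells.

Deleting the two edges that correspond to $aa$ and $bb$ leaves $aba^{-1}b^{-1}$, or $abab^{-1}$, or the pair $ab,\ ab^{-1}$. Putting them back gives eleven pieces up to symmetry.

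| piece | words | piece | words |
|---|---|---|---|
| $X_1$ | $a^2b^2a^{-1}b^{-1}$ | $X_7$ | $a^2b,\ ab^{-2}$ |
| $X_2$ | $a^2b^2ab^{-1}$ | $X_8$ | $a,\ b,\ aba^{-1}b^{-1}$ |
| $X_3$ | $b,\ a^2ba^{-1}b^{-1}$ | $X_9$ | $a,\ b,\ abab^{-1}$ |
| $X_4$ | $a,\ ab^2ab^{-1}$ | $X_{10}$ | $b,\ ab^{-1},\ a^2b$ |
| $X_5$ | $b,\ a^2bab^{-1}$ | $X_{11}$ | $a,\ b,\ ab,\ ab^{-1}$ |
| $X_6$ | $ab^{-1},\ a^2b^2$ | | |

The numbering is that of [KMN], up to the order of the first four.

The *block* of a piece $(N,L)$ is the double of $N$ with a tubular neighbourhood of $L$ removed. The seven pieces without vertices, in the order above, give the blocks $N_1,N_2,N_3,M_2,M_{111},M_{12},M_3$. The piece $X_i$ gives $M^1_i$.

The set $\mathcal S_1$ consists of these eighteen blocks, of $M_1=B^3\times S^1$, and of the exterior $M^1_{12}$ of a projective line $l\times\{pt\}$ in $\mathbb{RP}^3\times S^1$. A *graph manifold generated by $\mathcal S_1$* is a closed manifold glued from copies of these blocks by orientation-reversing diffeomorphisms of $S^2\times S^1$.

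### 2.3. Complexity one

For a simple polyhedron $X$, let $\bar X$ be obtained by attaching a copy of $\mathbb{RP}^3$, along a projective line, to each component of $\partial X$. A *thickening* of $\bar X$ is a thickening of $X$ with a copy of $\mathbb{RP}^3\times[0,1]$ glued along a solid torus for each of them.

**Theorem 2.1** [KMN]. *A closed oriented 4-manifold $M$ has $c^*(M)\le1$ if and only if $M=M'\#_h\mathbb{CP}^2$, where $h\in\mathbb Z$ and $M'$ satisfies one of the following equivalent conditions:*

1. *$M'$ is a graph manifold generated by $\mathcal S_1$;*
2. *$M'$ is the double of a thickening of some $\bar X$ with $c^*(X)\le1$.*

Negative values of $h$ denote sums with $\overline{\mathbb{CP}}^2$.

### 2.4. Results that we quote

We use elementary 3-manifold topology and the following theorems.

**(F1)** Every diffeomorphism of the boundary of a 4-dimensional 1-handlebody extends to the interior [LP].

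**(F2)** The Heegaard torus of a lens space, of $S^3$, or of $S^2\times S^1$ is unique up to isotopy [Bo, Wa]. Orientation-preserving diffeomorphisms of $\mathbb{RP}^3$ are isotopic to the identity [Bo]. Every diffeomorphism of $S^2\times S^1$ is isotopic to the double of a diffeomorphism of a solid torus [Gl].

**(F3)** Suppose a closed 4-manifold has a $T^2$-action with a fixed point, with no nontrivial finite stabilisers, and with orbit space a disc. Then it is $S^4$ or a connected sum of copies of $\pm\mathbb{CP}^2$ and $S^2\times S^2$ [OR].

**(F4)** A knot in $S^3$ with a nontrivial surgery giving $S^3$ or $S^2\times S^1$ is the unknot [GL, Ga].

**(F5)** A connected genus two Heegaard diagram of $S^3$ or $S^2\times S^1$ without bigons has a *wave* [HOT, NO]. This is an essential arc in the surface cut along one of the two curve systems, disjoint from the other system, with both ends on the same boundary circle.

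**(F6)** Suppose the two-bridge link $L(p/q)$ cannot be written with $p/q=1/(r-1/s)$ for integers $r,s$. Then every surgery that is nontrivial on both components contains an essential lamination [Wu, Theorem 5.1]. It is therefore covered by $\mathbb R^3$ [GO].

**(F7)** If $\langle a,b\mid w\rangle\cong\mathbb Z$, then $w$ is primitive [LS, Proposition II.5.10]. A primitive word in $a,b$ is determined up to conjugacy by its exponent sums [Ni].

### 2.5. Structure of the paper

Section 3 reformulates the hard half of the theorem, and Section 4 proves the easy half. Sections 5, 6 and 7 contain the tools: cuts along tori, waves, and polygons. Sections 8 and 9 put them together.

## 3. Shadows and diagrams

### 3.1. More pieces

An *orbifold* here is a 4-manifold that may have finitely many *cone points*, each modelled on the cone over $\mathbb{RP}^3$. The *leaves* are the pieces
$$\Lambda_0=(B^3\times S^1,\ \{pt\}\times S^1),\qquad \Lambda_1=(B^4,\ \text{unknot}),\qquad \Lambda_2=(\text{cone over }\mathbb{RP}^3,\ \text{line}).$$
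The exterior of the knot in $\partial\Lambda_p$ is a solid torus. Its meridian has distance $p$ from the meridian of the knot.

Let $V$ be a solid torus and $n\in\{1,2,3\}$. The piece $Z_n$ is $V\times[0,1]=B^3\times S^1$ with a link of three components. These are the *cores* $K_1,K_2$ of $V\times0$ and $V\times1$, and a simple curve $K_0\subset\partial V\times\frac12$ that winds $n$ times along $V$. Since $n\le3$, all choices of $K_0$ agree up to diffeomorphism of $V$. The exterior of the link is the product of a pair of pants and a circle, with *fibre* parallel to $K_0$.

### 3.2. Diagrams

A *diagram* is a finite family of pieces $\Lambda_p,Z_n,X_i$ whose link components are glued in pairs along tubular neighbourhoods, reversing orientation. A component glued to $\Lambda_0$ is *free*; such a gluing only adds a collar. We impose two conditions:

- every $Z_3$ has a free core;
- the boundary $Y$ of the union $N$ of the pieces is standard.

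Filling $Y$ with 1-handlebodies gives a closed orbifold $O$, well defined by (F1). The link components are loops in $O$, which we call its *marks*.

Every shadow of $M$ with $c^*\le1$ gives a diagram with $O=M$. Indeed a disc gives $\Lambda_1$. If superfluous components are declared free, then the annulus and $Y_{111}$ give $Z_1$, the Möbius strip and $Y_{12}$ give $Z_2$, the piece $Y_3$ gives $Z_3$, and the pair of pants gives $X_{11}$.

### 3.3. Good orbifolds

Let $R$ be the block of $\Lambda_2$, that is, the suspension of $\mathbb{RP}^3$ with a line drilled. Let $E_\pm$ be the disc bundle over $S^2$ of Euler number $\pm2$ with its boundary coned off.

Consider a closed orbifold with finitely many marked loops that avoid the cone points. We call it *good* if the exterior of the marks is glued from blocks in $\mathcal S_1\cup\{R\}$, up to connected summands $\pm\mathbb{CP}^2$ and $E_\pm$. Only the homotopy classes of the marks matter, since homotopic links are isotopic in dimension four. To *assemble* along two marks is to drill them and glue the two resulting copies of $S^2\times S^1$.

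**Lemma 3.1.** *The following operations preserve goodness:*

1. *deleting a mark, or marking a trivial loop, or marking $\gamma^j$ where $\gamma$ is a mark and $|j|\le3$;*
2. *assembling;*
3. *connected sum, also of a component with itself;*
4. *removing neighbourhoods of two cone points and gluing the resulting boundaries.*

*Proof.* Assembling is a gluing of blocks. Gluing $M_1$ deletes a mark. Inserting $M_{111}$ next to a boundary component of a block duplicates a mark or creates one.

The block $M_{12}$ is $S^3\times S^1$ drilled along a generator $g$ and along $g^2$. Gluing $N_1$ to $M^1_{10}$ along $ab^{-1}$ gives $S^3\times S^1$ drilled along $g$ and $g^3$. So we can mark squares and cubes.

The union $N_3\cup M_1$ is $\#_2(S^3\times S^1)$ drilled along the two generators, and assembling it with two marks performs a connected sum. Summing with $N_1$ marks a trivial loop.

In (4), each cone point lies in a block $R$ or in a summand $E_\pm$. By (F2) there are four cases.

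- Two different blocks $R$ combine into $R\cup M_{111}$.
- The two cone points of a single $R$ give $M^1_{12}$.
- A block $R$ and a summand $E_\pm$ give $N_1\#E_\pm$.
- Two summands give a $T^2$-manifold over a square, to which (F3) applies. Note that $S^2\times S^2=N_1\cup N_1$.

In the last two cases the remaining change is a connected sum. ∎

The hard half of Theorem 2.1 follows from the next statement.

**Theorem 3.2.** *The marked orbifold of every diagram is good.*

Indeed, a good manifold is a graph manifold generated by $\mathcal S_1$ with some summands $\pm\mathbb{CP}^2$. A pair of opposite summands is again a union $N_1\cup N_1$, and can be absorbed as in Lemma 3.1.

## 4. The constructive part

The block $M_1$ is redundant. Capping the component $b$ of $X_3$ with a disc leaves $B^3\times S^1$ with a knot homotopic to the core, so $M_1=M^1_3\cup N_1$. We discard it in this section.

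**Proposition 4.1.** *Conditions (1) and (2) of Theorem 2.1 are equivalent.*

*Proof.* Doubling a thickening of $\bar X$ piece by piece gives blocks of $\mathcal S_1$, with one $M^1_{12}$ for each $\mathbb{RP}^3\times[0,1]$. Conversely, each block is such a partial double, and by (F2) each gluing is the double of a gluing of solid tori. If two copies of $M^1_{12}$ are adjacent, we insert $N_2$ between them. ∎

**Proposition 4.2.** *If $M'$ is a graph manifold generated by $\mathcal S_1$, then $c^*(M'\#_h\mathbb{CP}^2)\le1$.*

*Proof.* Each block is obtained from a closed manifold $N(X)\cup H$ by drilling $\partial X\subset\partial N(X)$, where $c^*(X)\le1$ and $H$ is a 1-handlebody. This is clear for the block of a piece.

For $M^1_{12}$, take $\mathbb{RP}^2\times\{pt\}\subset\mathbb{RP}^3\times S^1$. Add the annulus traced by a line that goes once around $S^1$ and returns as a different line. This polyhedron has one vertex, and its complement is $B^3\times S^1$ with a 1-handle. Then attach a further annulus along the core of the first.

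Consider a 2-handle attached to $N(X)$ along a local unknot, or along the circle fibre over a nonsingular point. Both curves are isotopic to lifts of a small circle in $X$. So the handle is realised by attaching a disc to that circle, which creates no vertex. The local unknot accounts for the summands $\pm\mathbb{CP}^2$.

By (F2), a gluing of blocks identifies two components of $\partial X$ and glues $H$ to itself along a solid torus. Transfer a neighbourhood of a meridian disc of that torus from $H$ to $N(X)$. Now $H$ is glued along a ball only, so it remains a 1-handlebody, while $N(X)$ gains a 2-handle along a circle fibre. After all the gluings we have a shadow without boundary. ∎

## 5. Decompositions of $\#_h(S^2\times S^1)$ along tori

Each gluing in a diagram takes place along a solid torus $V\subset N$, whose boundary $T$ lies in $Y$. Let $\mu$ be the meridian of $V$.

**Lemma 5.1.** *Suppose that a slope $s\subset T$ bounds a disc in $Y$ with interior disjoint from $T$, and that $p=\Delta(s,\mu)\le2$. Undo the gluing and attach $\Lambda_p$ on both sides, so that both copies of $T$ are filled along $s$. The new boundary is standard. If the new marked orbifold is good, so is the old one.*

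We call this *cutting along $s$*. We shall never cut at a free core of a $Z_3$, so the result is always a diagram.

*Proof.* Let $U_+,U_-$ be the two filling tori, with $U_+$ on the side of the disc. The core of $U_+$ meets a sphere once. Hence the new boundary is $Y''\#(S^2\times S^1)$, with $U_+$ a neighbourhood of $\{pt\}\times S^1$. Here $Y''$ is $Y$ surgered along the sphere obtained by compressing $T$, so it is standard.

Fill the new boundary with $H''\natural(B^3\times S^1)$, where $H''$ is a union of 1-handlebodies. If we identify $U_+$ with $U_-$, the summand $B^3\times S^1$ becomes a collar. The result is $H''$ with one more 1-handle, and its boundary is $Y$.

By (F1), the old orbifold is thus obtained from the new one by removing the two leaves and gluing the resulting boundaries. For $p=0,1,2$ this is operation (2), (3), (4) of Lemma 3.1. ∎

**Lemma 5.2.** *Let $(N_0,L)$ be a piece of a diagram, no two of whose components are glued to each other. There are slopes $s_K$ on the components of $L$, equal to $\mu$ on the free ones, with two properties.*

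1. *Surgery on $L\subset\partial N_0$ along these slopes gives a standard manifold.*
2. *We may cut successively along any set of non-free components that have $\Delta(s_K,\mu)\le2$.*

*Proof.* Start with the exterior of the non-free components, seen as a submanifold of $Y$. We modify it so that its boundary always consists of spheres and of some of the original tori.

Since $\pi_1(Y)$ is free, the union of the remaining tori has a compressing disc. We make the disc disjoint from the spheres by an innermost circle argument. Let $s_K$ be its boundary. Add its neighbourhood to the submanifold if it lies outside, and remove it if it lies inside.

After capping off spheres, this step has the same effect as filling along $s_K$, up to a summand $S^2\times S^1$. The final submanifold is bounded by spheres in $Y$, so it caps off to a standard manifold. This proves (1).

Each disc misses the tori compressed after it. It meets a torus compressed before it only in circles that are trivial or have the chosen slope. After a cut such circles bound discs in the filling tori. So the other slopes still compress, which proves (2). ∎

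## 6. Fillings of the pieces $X_{10}$ and $X_{11}$

### 6.1. Links on pages

Let $F$ be a torus with one hole. The boundary of $F\times D^2$ is an open book with page $F$ and trivial monodromy. We name curves in $F$ by their homology classes
$$a=(1,0),\qquad b=(0,1),\qquad c=(k,1),\qquad d=(1,-1),$$
and write $u\cdot v$ for the determinant.

**Lemma 6.1.** *Put the curves on distinct pages, in any order. For $k=1$ the link $a\cup b\cup c\cup d$ gives $X_{11}$. For $k=2$ the link $b\cup c\cup d$ gives $X_{10}$.*

*Proof.* View $F$ as a disc with two bands. In both cases the curves meet the disc in the six chords joining the four feet. The four outer chords can be pushed to the binding. The two diagonals lie on different pages of the disc, which together form a sphere. So the $K_4$ is planar, and the words are the required ones. ∎

The framing of a component given by its page is its *page slope*. It depends on the order of the pages. Let $\lambda_u$ be the page slope of $u$ for the *basic* cyclic order $(c,a,d,b)$. We orient the meridian $\mu_u$ so that
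$$x^+-x^-=(u\cdot x)\,\mu_u \tag{6.1}$$
in the homology of the exterior. Here $x^-$ and $x^+$ are copies of a curve $x$ just before and just after the page of $u$.

For $k=1$, a quarter turn of $F$ preserves the basic order and exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$.

**Lemma 6.2.** *If the pages of $d$ and $b$ are exchanged, the page slopes of $b,c,d$ become $\lambda_b-\mu_b$, $\lambda_c+\mu_c$, $\lambda_d-\mu_d$.*

*Proof.* The exchange changes one crossing, which we place in the handle $b$. The third strand in this handle is $c$. Rotate the cross-section of the handle through a full turn, about an axis that passes through $c$ and between $d$ and $b$. This diffeomorphism changes the crossing. It shifts the framings of $b$ and $d$ by some $\varepsilon=\pm1$, and that of $c$ by $-\varepsilon$.

To find $\varepsilon$, take integers $z_u$ with $\sum z_uu=0$ and $z_bz_d\neq0$. By (6.1), the self-linking number of this combination with its page framings is $\sum z_uz_v(u\cdot v)$, summed over the pairs with $u$ before $v$. The exchange alters it by $-2z_dz_b$. This equals $z_c^2-z_b^2-z_d^2$, since $z_c=z_d-z_b$. Hence $\varepsilon=-1$. ∎

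**Lemma 6.3.** *Attach $\Lambda_1$ to a component $u$ along its page slope for some order. The result is a chain of pieces $Z_{|u\cdot v|}$, one for each remaining component $v=K_0$. They are glued along their cores, and the two extreme cores are free.*

*Proof.* The 2-handle cancels a 1-handle and leaves $B^3\times S^1$. Its boundary is obtained by cutting the open book along the page of $u$, attaching 2-handles to both ends of $F\times[0,1]$ along $u$, and adding a ball. This is $T^2\times[0,1]$ with both ends filled along $u$.

So each $v$ lies on its own Heegaard torus of $S^2\times S^1$ and winds $|u\cdot v|$ times. By (F1) these tori bound parallel solid tori in $B^3\times S^1$. Cut along one such solid torus between any two consecutive components. ∎

All the numbers $|u\cdot v|$ are at most $3$. The value $3$ occurs only for $X_{10}$, where the chain has length two. So every $Z_3$ obtained in this way has a free core.

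**Lemma 6.4.** *Attach $\Lambda_2$ to $b$ along $2\lambda_b-\mu_b$. The same result is obtained by attaching $\Lambda_2$, and possibly one $Z_1$, to a copy of $X_{11}$ that has a free component.*

*Proof.* This surgery reglues the page of $b$ by the square of a Dehn twist. By (6.1), $d$ is now isotopic to the curve $d+2b=(1,1)$ just after that page.

For $k=1$ this curve is parallel to $c$. So we have the sublink $a\cup b\cup c$ of $X_{11}$ with $c$ doubled, and the doubling is a piece $Z_1$.

For $k=2$ we have the curves $(0,1),(1,1),(2,1)$ on three pages. The map $(x,y)\mapsto(y,y-x)$ sends them to the components $c,a,d$ of $X_{11}$. ∎

### 6.2. Waves

Let $C,C'$ be separating curves without bigons on a surface $\Sigma$ of genus two. Each of them bounds two one-holed tori. An essential arc in a one-holed torus has a *direction*, namely the slope disjoint from it.

Suppose that four components of $\Sigma\setminus(C\cup C')$ are rectangles, and that each of the four tori contains two of them. Suppose also that in each torus the arcs along which these two rectangles run have different directions $x,y$. Then $\Delta(x,y)=1$. We call the slopes $x,\ y,\ x\pm y$ *short*.

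**Lemma 6.5.** *Choose slopes $\alpha_1,\alpha_2$ in the tori bounded by $C$, and $\beta_1,\beta_2$ in those bounded by $C'$. If this Heegaard diagram represents a standard manifold, then one of the four slopes is short. The slope $x-y$ need not be counted as short in a torus where the opposite system has an arc of direction $x+y$.*

*Proof.* Suppose not, and make all curves geodesic. Let $T_i$ be the torus containing $\alpha_i$. Each arc of $\beta\cap T_i$ is disjoint from arcs of $C'$ with directions $x$ and $y$. So its direction is $x$, $y$ or $x\pm y$, and the last two cannot both occur. Therefore every such arc crosses $\alpha_i$, always in the same sense.

Each rectangle in $T_i$ lies in the torus of some $\beta_j$, and $\beta_j$ crosses it because $\beta_j$ is not one of the two directions there. Hence $\beta\cap T_i$ has arcs of both directions $x$ and $y$. So some arc of $\beta\cap T_i$ crosses $\alpha_i$ at least twice.

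Cut $\Sigma$ along $\alpha$ to get a sphere with four holes $\alpha_i^\pm$. The arcs of $\beta$ form a graph without loops. It has edges from $\alpha_1^+$ to $\alpha_1^-$, from $\alpha_2^+$ to $\alpha_2^-$, and from $\alpha_1^\pm$ to $\alpha_2^\pm$. Since $\alpha_i^+$ and $\alpha_i^-$ carry equally many endpoints, two edges of the last kind have four distinct ends.

Thus the graph has a cycle through all four holes. A wave at one hole would separate the other three, so there is none. The same holds with $\alpha$ and $\beta$ exchanged. By (F5) the manifold is neither $S^3$ nor $S^2\times S^1$.

Finally, the curves $\beta_j$ spell nonempty cyclically reduced words. Free groups are Hopfian, so the fundamental group is not free of rank two. ∎

### 6.3. The short slopes

**Proposition 6.6.** *Suppose that a surgery on the link of $X_{10}$ or $X_{11}$ is nontrivial on every component and gives a standard manifold. Then some slope is a page slope for some order of the pages, or, up to symmetry, $s_b=2\lambda_b-\mu_b$.*

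*Proof.* For $X_{10}$ we add the curve $a$, with trivial surgery, so that both links have four components.

*The Heegaard surface.* Let $F^0,F^1$ be pages such that the cyclic order is $F^0,c,a,F^1,d,b$. Put $\Sigma=F^0\cup F^1$, and let $u^0,u^1$ be the copies of $u$ in these pages. Let $m_u$ be the double of the proper arc in $F$ disjoint from $u$. It bounds a disc on both sides of $\Sigma$.

Since $|c\cdot a|=|d\cdot b|=1$, the curves $c,a$ are cores of one handlebody and $d,b$ are cores of the other. Their peripheral tori appear in $\Sigma$ as the neighbourhoods
$$T_c=\nu(c^0\cup m_a),\quad T_a=\nu(a^1\cup m_c),\quad T_d=\nu(d^1\cup m_b),\quad T_b=\nu(b^0\cup m_d).$$
In each of these the first curve is $\lambda$ and the second is $\mu$. The tori $T_c,T_a$ are bounded by one curve $C$, and $T_d,T_b$ by another curve $C'$. The four surgery slopes form a Heegaard diagram of the surgered manifold.

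*Coordinates.* The involution $-1$ of $F$ presents $\Sigma$ as a double cover of the sphere with six branch points. Nonseparating curves lie over arcs that join two branch points.

Draw the points $P_1,P_2,P_3$ of $F^0$ in a row above a horizontal axis, and those of $F^1$ as their mirror images $Q_1,Q_2,Q_3$. Then $a^0,b^0,m_b,m_a$ are the segments $P_1P_2$, $P_2P_3$, $P_1Q_1$, $P_3Q_3$. The curves $(1,1)^0$ and $d^0$ join $P_1$ to $P_3$, passing below and above $P_2$ respectively.

The arcs $(1,1)^0,m_a,d^1,m_b$ form a circle that separates $P_2$ from $Q_2$. Straighten it to the real line of the Riemann sphere, with
$$(P_1,P_2,P_3,Q_1,Q_2,Q_3)=(-1,\ i,\ 0,\ \infty,\ -i,\ 1).$$
Now
$$m_a=[0,1],\quad d^1=[1,\infty],\quad m_b=[\infty,-1],\quad a^0=[-1,i],\quad b^0=[0,i],\quad a^1=[-i,\infty].$$

For $k=1$ we have $c^0=[-1,0]$. For $k=2$ the arc $c^0$ leaves $0$, runs just below $[-1,0]$, turns around $-1$, and ends at $i$. In that case $m_c$ leaves $-1$, passes between $0$ and $i$, turns clockwise around $1$, passes between $0$ and $-i$, and reaches $\infty$ from the lower half-plane.

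The curve $C$ lies over the boundary of a thin neighbourhood of $c^0\cup[0,1]$. The curve $C'$ lies over the boundary of a neighbourhood of $[-i,i]$. In both cases the bigons between these two circles are four, and each contains one of the points $\pm1,\pm i$. They lift to four rectangles as in Section 6.2.

*The directions.* In $T_c$ and $T_d$ the directions are $\lambda$ and $\mu$.

In $T_b$ they are $[0,i]=\lambda_b$ and $[0,-i]=\lambda_b+j\mu_b$ with $j=\pm1$. By (6.1), $\mu_b=d^1-d^0$. The arc $[0,-i]$ misses $a^0$, so $(b-jd)\cdot a=0$ and $j=-1$. The short slopes on $b$ are therefore
$$\mu_b,\qquad \lambda_b,\qquad \lambda_b-\mu_b,\qquad 2\lambda_b-\mu_b.$$
The second and third are page slopes, by Lemma 6.2.

*The case $k=1$.* The quarter turn makes $a$ equivalent to $b$. Together with Lemma 6.2, it shows that $\lambda$ and $\lambda\pm\mu$ are page slopes on both $c$ and $d$. Lemma 6.5 concludes.

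*The case $k=2$.* The directions in $T_a$ are $a^1$ and the arc from $-1$ to $\infty$ that passes between $0$ and $i$ and stays in the upper half-plane. The slope on $a$ is $m_c$. It has the same endpoints as the second direction and differs from it, so their distance is at least two. Hence $m_c$ is not short.

In $T_d$, the end of $m_c$ at $\infty$ is an arc of direction $\lambda_d+j\mu_d$ with $j=\pm1$. This direction is the arc from $-1$ to $1$ that passes above $i$, so it misses $a^1$. As $\mu_d=b^0-b^1$, we get $(d-jb)\cdot a=0$ and $j=-1$. By the last clause of Lemma 6.5, the only nontrivial slopes to count on $d$ are the page slopes $\lambda_d$ and $\lambda_d-\mu_d$.

So either we are done, or $s_c\in\{\lambda_c,\ \lambda_c\pm\mu_c\}$. Exchanging $d$ and $b$ reverses the cyclic order of the three pages, which gives the mirror image of the same picture. Applying the argument there, either we are done or $s_c\in\{\lambda_c,\ \lambda_c+\mu_c,\ \lambda_c+2\mu_c\}$. The two common values are page slopes. ∎

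## 7. Moves on polygons

### 7.1. Fibred orbifolds

Let $\Pi$ be a disc whose boundary is divided into *sides* by finitely many points, possibly none. At most one side is declared *open*. The division points that are not ends of the open side are *corners*. Choose finitely many disjoint discs in the interior, called *nodes*. We define a *fibred orbifold* over $\Pi$ recursively.

1. Take a torus bundle with affine structure group over the complement of the nodes. Over each side that is not open, collapse the circles of a fixed slope, so that the fibre becomes a *side circle*. Over a corner, collapse the fibre to a point. The two slopes at a corner must have distance $1$ or $2$, its *order*. We get a smooth point or a cone point accordingly.

2. Each node $\delta$ has a slope $f$ such that translation along $f$ makes the bundle over $\partial\delta$ a principal circle bundle over $\partial\delta\times S^1$. Extend it to a principal circle bundle over $\delta\times S^1$ minus an open ball. Let $q$ be its Euler number on the boundary of the ball. To the resulting boundary component glue, by any diffeomorphism, a *cap*: a fibred orbifold whose polygon has an open side.

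3. Each node is joined to a side that is not open by an arc, its *tail*, and the tails are disjoint. The *order* of the node is the distance between $f$ and the slope of that side, compared along the tail. It must be at most $3$.

The monodromy around a node is the $(\pm q)$-th power of the Dehn twist along $f$. The *marks* are the side circles, including those inside the caps. The total number of nodes, counted also inside the caps, is finite.

The leaves are caps: $\Lambda_0$ has no corner, while $\Lambda_1$ and $\Lambda_2$ have one. The boundary of a cap is a union of two solid tori, whose cores are the side circles at the ends of the open side.

By (F2), any gluing of two such boundaries can be made affine on the fibres. So two caps glued along their boundaries form a closed fibred orbifold. Likewise, two caps glued along neighbourhoods of one core each form a cap. We call this second operation *plumbing*.

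### 7.2. Five moves

Let $O$ be a closed fibred orbifold. Each of the following moves reduces the goodness of $O$, through Lemma 3.1, to that of simpler closed fibred orbifolds. The first four decrease the total number of nodes. The fifth keeps it and decreases the number of corners of $\Pi$.

**(M1) A node with $q=0$.** Its cap is bounded by $S^2\times S^1$. Cut there and fill both sides with $B^3\times S^1$. The node disappears from $\Pi$, and the cap is closed up by $\Lambda_0$.

We recover $O$ by assembling along a side circle of the closed cap and a curve of slope $f$. Sliding that curve along the tail shows that it is the $n$-th power of a side circle, where $n\le3$ is the order.

**(M2) A node of order $1$.** Let $\eta$ be a half-disc containing the node and its tail. Over $\eta$ and outside the cap, translation along $f$ is a free circle action. Its orbit space is $\eta\times S^1$ with the circles over the side collapsed, minus a ball. This is $S^2\times[0,1]$, so that part of $O$ is a collar of the cap. Hence $O$ is the cap glued to the part over $\Pi\setminus\eta$, and the node has gone.

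**(M3) A node of order $0$.** Now the circle action over $\eta$ fixes the part over the side. The orbit space is $\eta\times S^1$ minus a ball. Choose in it a disc, with boundary in the fixed set, that cuts off a half-ball containing the removed ball. The preimage of the disc is a 3-sphere.

So $O$ is a connected sum. One summand is $O$ with the node deleted. The other is the cap glued to a disc bundle over $S^2$, and such a bundle is a cap with two corners of order $1$.

**(M4) Two nodes with the same slope.** Suppose that two nodes are joined by an arc, disjoint from the tails, along which their slopes agree. Over a disc $\delta$ containing both nodes and the arc, we have a circle bundle over $\delta\times S^1$ minus two balls. Enclose the two balls in a larger one.

Between them lies a circle bundle over $S^3$ minus three balls. A rotation of $S^3$ about a circle through the three centres lifts to this bundle. So the bundle is fibred in tori over a hexagon, with its boundary over three alternate sides. Together with the two old caps it forms a cap. Thus $\delta$ is a single node, and we keep one of the two tails.

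**(M5) Two consecutive corners.** Suppose that no tail ends between two consecutive corners, and that the slopes before and after the pair have distance at most $1$. An arc cutting off the two corners has preimage $S^3$ or $S^2\times S^1$. Cut there and close both parts with $\Lambda_1$ or $\Lambda_0$.

The small part lies over a bigon or a triangle. By parity its corners have orders $(1,1)$, $(2,2)$, $(1,1,1)$ or $(1,1,2)$. So it is $S^4$, the suspension of $\mathbb{RP}^3$, $\pm\mathbb{CP}^2$ or $E_\pm$. Its marks are trivial loops or lines, so it is good. We recover $O$ by a connected sum or by assembling along side circles.

### 7.3. A lemma on the Farey tessellation

**Lemma 7.1.** *Let $e_0,e_1,\dots,e_m=e_0$, with $m\geq1$, be a cyclic sequence of slopes, called edges. Suppose that each step from $e_{j-1}$ to $e_j$ is of one of two kinds:*

- *a corner, with $\Delta(e_{j-1},e_j)\in\{1,2\}$;*
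- *a node, where $e_j$ is the image of $e_{j-1}$ under a nonzero power of the Dehn twist along a slope $f_j$, and the order $n_j=\Delta(f_j,e_j)$ is $2$ or $3$.*

*Then one of the following holds:*

1. *for some $j$, steps $j$ and $j+1$ are corners and $\Delta(e_{j-1},e_{j+1})\le1$;*
2. *$\Delta(f_j,e_i)<n_j$ for some node $j$ and some $i$;*
3. *two distinct nodes have the same slope.*

*Proof.* Suppose that none holds. Every step changes the slope, so $m\ge2$. We identify slopes with $\mathbb Q\cup\{\infty\}$, up to the action of $GL_2(\mathbb Z)$.

Call a node of order $2$ *special* if in some coordinates its slope is $\infty$, its edges are $-\frac32$ and $\frac52$, and the steps across these edges are nodes of slopes $0$ and $1$ respectively. These two neighbours have order $3$.

Let $S$ consist of the slopes of all nodes that are not special, and of all edges adjacent to a corner. Choose coordinates with $S\subset(0,1)$, and take $v\in S$ with the largest denominator. No other element of $S$ lies strictly between the two Farey parents of $v$. After a change of coordinates we therefore have
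$$v=\infty,\qquad S\setminus\{v\}\subset[0,1].$$

*Case 1: $v$ is an edge adjacent to a corner.* The other edge $r$ of this corner lies in $S$, so $r\in\{0,\frac12,1\}$. If the second step at $v$ is also a corner, then (1) holds. If it is a node, then it is not special, so its slope is $\frac12$, $\frac13$ or $\frac23$. Its distance from $r$ is then smaller than its order, and (2) holds.

*Case 2: $v$ is the slope of a node that is not special.* Let $n$ be its order. Its two edges have denominator $n$ and differ by a nonzero integer, so at least one lies outside $[0,1]$.

Let $e=t/n>1$ be such an edge. Since $e\notin S$, the step across it is another node, of slope $f'$ and order $n'$. If that node is not special, then $f'=u/w\in[0,1]$ and
$$n'=(t-n)w+n(w-u).$$
As $t$ is coprime to $n$, the only solutions are
$$(n,e,f')=(2,\tfrac32,0),\quad(2,\tfrac52,1),\quad(3,\tfrac53,1).$$

If that node is special, then $n=3$. Let $f''$ be the slope of its other neighbour. Applying $x\mapsto1/(1-x)$ to the definition shows that $f'$ and $f''$ are consecutive integers and that $e=f'+\frac23(f'-f'')$. Since $f''\in S$, we get
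$$(e,f',f'')=(\tfrac53,1,0)\quad\text{or}\quad(\tfrac83,2,1).$$
The possibilities with $e<0$ are the images of all these under $x\mapsto1-x$.

Suppose that $n=3$. By symmetry one edge exceeds $1$, so both edges lie in $\{\frac23,\frac53,\frac83\}$. In every case above some node has slope $1$, so (2) holds if $\frac23$ is an edge. Otherwise the edges are $\frac53$ and $\frac83$, some node has slope $2$, and $\Delta(2,\frac53)=1$ gives (2).

Suppose that $n=2$. Each edge is $\frac12$, or is $\pm\frac32$ with a node of slope $0$ across it, or is $-\frac12$ or $\frac52$ with a node of slope $1$ across it.

- If one edge is $\frac12$, then (2) holds.
- If the edges are $\{-\frac32,\frac32\}$ or $\{-\frac12,\frac52\}$, then (3) holds. The two neighbours are distinct nodes, because the edges have distance $12$, whereas a node of order $3$ has edges at distance divisible by $9$.
- Otherwise both $0$ and $1$ are slopes of nodes. If $-\frac12$ or $\frac32$ is an edge, then (2) holds.

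Only the pair $\{-\frac32,\frac52\}$ remains. Then the node is special, which is a contradiction. ∎

**Proposition 7.2.** *Every closed fibred orbifold is good.*

*Proof.* We use induction on the total number of nodes, then on the number of corners of $\Pi$, then on the sum of the orders of the nodes in $\Pi$. If $\Pi$ has no nodes and no corners, the orbifold is $S^3\times S^1$ marked by a generator. By (M1)–(M3) we may suppose that every node in $\Pi$ has $q\ne0$ and order $2$ or $3$.

The complement of the nodes and tails is a disc, over which we trivialise the bundle. The corners and the ends of the tails divide $\partial\Pi$ into segments, whose slopes form a sequence as in Lemma 7.1.

In case (1) we apply (M5). In case (2) we replace the tail of node $j$ by an arc in this disc leading to segment $i$. This lowers its order and changes no other order. In case (3) we join the two nodes by an arc in the disc and apply (M4). ∎

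## 8. Proof of Theorem 3.2, I: elimination of pieces

**Proposition 8.1.** *It suffices to prove Theorem 3.2 for diagrams without pieces $X_i$.*

Give weight $1$ to each $X_{11}$ with a free component, and weight $2$ to every other $X_i$. We show how to lower the total weight.

Pick a piece $X_i$. If two of its components are glued together, insert between them a $Z_1$ with a free component. Take the slopes of Lemma 5.2, let $W$ be the standard manifold they produce, and put $p_K=\Delta(s_K,\mu)$.

Call $K$ *active* if $p_K>0$. After cutting, we may suppose that all the other components are free. The group $\pi_1(W)$ surjects onto
$$G=\langle a,b\mid K^{p_K}\text{ for all }K\rangle.$$

### 8.1. Independent words

Suppose that the $r$ active words are linearly independent in $\mathbb Z^2$. The two belt spheres show that their meridians vanish in rational homology. So $W=\#_{2-r}(S^2\times S^1)$.

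We shall see that every active component has $p_K=1$. After cutting along them, the piece and its leaves form a connected component of the diagram, and it suffices to show that this component is good.

If $r=0$, the exterior of its marks is $M_i^1$.

If $r=1$, then $G\cong\mathbb Z$. So $p_K=1$ and the word is primitive. By (F7) it is one of $a$, $b$, $ab^{\pm1}$, $a^2b$, $ab^{-2}$, each of which runs exactly once over some handle. Cancelling leaves $B^3\times S^1$. The closed manifold is its double, and the exterior of the nontrivial marks is covered by $M_i^1\cup N_1$, up to Lemma 3.1(1).

If $r=2$, then $G$ is trivial, so both active components have $p_K=1$. By the table, one of them runs exactly once over some handle. Cancel it and turn the closed manifold upside down. It now has a single 2-handle, attached along a knot with an $S^2\times S^1$ surgery. By (F4) the manifold is $S^4$.

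By the table, dependent active words occur only in the three situations below.

### 8.2. The pieces $X_8$ and $X_9$

Let $c$ be the long word. Here $c$ is active, and in $X_9$ so is $a$. The polyhedron is a torus or Klein bottle with one hole, bounded by $c$, with annuli attached along $a$ and $b$. The curve $a$ is two-sided.

The belt sphere of $b$ shows that $\mu_b$ is null-homologous, and the other words have exponent sum zero in $b$. Hence $\mathbb Z/p_b$ is a direct summand of $H_1(W)$, and $p_b\le1$. In $X_8$ we likewise have $p_a\le1$, and by symmetry we suppose there that $p_b\le p_a$.

*Suppose that $p_b=0$.* Without $b$, the piece is a pair of pants bounded by $c$ and by two components of a $Z_1$, whose third component is $a$. The part of $W$ over the pants has incompressible boundary, because $c$ is active. So does the other part, unless $s_a$ is the fibre of $Z_1$. Therefore $s_a$ is this fibre.

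Cut along $a$. The $Z_1$ becomes a ball with a two-component unlink, which caps two boundary circles of the pants. So the piece becomes $\Lambda_1\natural(B^3\times S^1)$, with $b$ homotopic to the core. We replace it by $\Lambda_1$ and split off a good summand $S^3\times S^1$.

*Suppose that $p_a=p_b=1$.* Cut along both. The two 1-handles cancel, and $c$ becomes a knot in $\partial B^4$. It is trivial by (F4), so the piece has become $\Lambda_1$.

*Suppose that $p_b=1$ and $p_a\ge2$,* so that the piece is $X_9$. In the usual Kirby diagram of $X_8$, the curve $c$ and two dotted circles $a',b'$ form the Borromean rings, with $a,b$ meridians of $a',b'$. Adding a half twist to the two strands of $c$ through $b'$ gives $X_9$.

Slam-dunk $a$ and $b$, and twist along $b'$. Then $W$ is a surgery on the two-bridge link $a'\cup c$, with Conway notation $(2,n,-2)$ for some odd $n$. The surgery is nontrivial on both components, and the link is $L\big((2n-1)/4n\big)$.

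If this link has the excluded form in (F6), then $|rs-1|=4|n|$. Since $(2n-1)^2\equiv1 \pmod{4n}$, both $r$ and $s$ are congruent to $\pm(2n-1)$ modulo $4n$. This forces $(2|n|-1)^2\le4|n|+1$, so $n=\pm1$.

As $W$ is standard, (F6) gives $n=\pm1$, and $a'\cup c$ is the $(2,\pm4)$ torus link. After cutting along $b$, the piece is therefore a $Z_2$ with $K_0=c$ and $K_1=a$.

### 8.3. The piece $X_{11}$ with three active components

By symmetry the inactive word is $ab^{-1}$ or $b$. Remove its annulus from the polyhedron. In the first case a pair of pants remains. In the second we get a pair of pants bounded by $ab$, by $ab^{-1}$, and by the component $K_0$ of a $Z_2$ with $K_1=a$.

If an active component on the pants has $p_K=1$, cut along it. The pants become an annulus, and the piece becomes $Z_1$ or $Z_2$.

Suppose that no such component exists. In the first case $W$ would be Seifert fibred over $S^2$ with three singular fibres, which is impossible.

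In the second case write $W=W'\cup W''$, with $W'$ over the pants. Then $W'$ is Seifert fibred over a disc, with two singular fibres and regular fibre $\mu$. So the common torus compresses in $W''$, say along $t$. Thus $W''=W_0\#(D^2\times S^1)$ and $W=W'(t)\#W_0$. Both summands are standard, which forces $\Delta(t,\mu)=1$.

Filling $W''$ along $\mu$ now gives $W_0$. It also gives the surgery on $a\subset S^2\times S^1$, a lens space of order $p_a$. Hence $p_a=1$ and $W''$ is a solid torus. Cut along $a$. The $Z_2$ becomes $\Lambda_1$, and the pants again become an annulus.

In each case the inactive word becomes a power of a core of the new piece, with exponent at most $2$ in absolute value. Lemma 3.1 restores its mark.

### 8.4. The pieces $X_{10}$ and $X_{11}$ with all components active

Apply Proposition 6.6 and cut along the slope it provides. If this is a page slope, Lemma 6.3 replaces the piece by pieces $Z_n$. Otherwise Lemma 6.4 replaces it by a piece of weight $1$. This completes the proof of Proposition 8.1. ∎

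## 9. Proof of Theorem 3.2, II: from diagrams to polygons

We now have a connected diagram made of leaves and pieces $Z_n$. We use induction on the number of the latter.

### 9.1. Branches

We define *branches* recursively. A leaf is a branch. A $Z_n$ together with two branches glued to it is a branch, provided that the meridian of one of the two meets the fibre once. In either case the part of $Y$ in the branch is a solid torus, and the *meridian* of the branch is the meridian of that torus. A branch is attached to the rest of the diagram along a single knot.

**Lemma 9.1.** *Suppose that a branch glued to some $Z_n$ has the fibre as its meridian. Then goodness follows from that of diagrams with fewer pieces $Z_n$.*

*Proof.* The fibre bounds a compressing disc for the torus around $K_0$, and it meets $\mu$ once there. Cut along it. This attaches a 2-handle to $V\times[0,1]$ along $K_0$ with the framing of $\partial V$. The result is $(L(n,1)\setminus B^3)\times[0,1]$, with $K_1,K_2$ Heegaard cores in the two ends.

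Attach the 3-handle $B^3\times[0,1]$. The boundary is surgered along a sphere, so it remains standard, and the closed orbifold is unchanged by (F1). If $n=3$, the free core leaves a boundary component $L(3,1)$, which is impossible.

So $n\le2$, and we cut $L(n,1)\times[0,1]$ into two leaves $\Lambda_n$. This is undone by operation (3) or (4) of Lemma 3.1. ∎

**Lemma 9.2.** *If Lemma 9.1 does not apply, the diagram is a union of two branches.*

*Proof.* Start from the leaves and absorb pieces $Z_n$ into branches for as long as possible. Suppose that some remain. Each of them, with its adjacent branches, contributes a Seifert manifold to $Y$. This manifold either has nonempty incompressible boundary, or is closed with three singular fibres. Both are impossible in a standard manifold. ∎

### 9.2. Branches are caps

**Lemma 9.3.** *Every branch is a cap, and its attaching knot is a side circle at an end of the open side. Each of its marks is a power of a side circle, with exponent at most $3$ in absolute value.*

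*Proof.* This holds for the leaves. Consider a piece $Z_n$ with a branch $B$ whose meridian meets the fibre $f$ once. By induction $B$ is a cap. Write $\partial B=V_B\cup U_B$, where $V_B$ is the gluing torus and $U_B\subset Y$.

We claim that $Z_n\cup B$ is a cap, and that its two remaining link components are the side circles at the ends of the open side. The lemma then follows by plumbing with the second branch. The statement about marks holds because $K_0$ is homotopic to the $n$-th power of either core.

Suppose that $B$ is glued to a core, say $K_1$. Then $Z_n=V_B\times[0,1]$ is a collar, so $Z_n\cup B\cong B$. The knot $K_2$ is the core of $V_B$. The knot $K_0$ lies in $\partial U_B$ and meets the meridian of $U_B$ once, so it is isotopic to the core of $U_B$. This proves the claim.

Suppose that $B$ is glued to $K_0$. The piece $Z_n=V\times[0,1]$ is fibred over a rectangle, with one side collapsed along the meridian of $V$. The other three sides form the open side, whose ends carry $K_1$ and $K_2$. The knot $K_0$ lies in a fibre over the open side and is an orbit of translation along $f$.

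The slope $f$ is a longitude of both $V_B$ and $U_B$. So this circle action extends to a free action on $\partial B$, with orbit space $S^2$. Attaching a collar of $\partial B$ along $V_B$ changes the orbit space near $K_0$ only by removing an interior ball. We have therefore created a node with cap $B$. A straight tail to the collapsed side has order $n\le3$. ∎

### 9.3. Conclusion of the proof

By Lemmas 9.1 and 9.2 we may suppose that $N$ is a union of two branches. By Lemma 9.3 it is a plumbing of two caps, and hence a cap. Its boundary is standard and has a genus one splitting, so it is $S^3$ or $S^2\times S^1$.

The 1-handlebody that fills it is then the cap $\Lambda_1$ or $\Lambda_0$. So $O$ is a closed fibred orbifold, and it is good by Proposition 7.2. Lemma 3.1 restores the marks of the diagram.

This proves Theorem 3.2. Together with Propositions 4.1 and 4.2, it proves Theorem 2.1. ∎
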